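\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf Two-dimensional fractional discrete NLS equations: stable slowly winding vortex solitons of arbitrary shape and charge}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}\ \ We study vortex solitons in the isotropic and anisotropic two-dimensional (2D) discrete nonlinear Schr\"odinger (DNLS) lattices built on the quasi-Riesz fractional derivative. Earlier numerical work found no stable vortex in the isotropic lattice, and only the winding numbers $S=1$ and $S=3$ in the anisotropic one. We prove that, for all L\'evy indices (LIs) in $(1,2]$, both lattices support spectrally stable vortices with every winding number. These vortices are concentrated on every second site of a closed contour, and their phase changes only slightly between adjacent sites. Slow winding is unstable in the focusing nearest-neighbor lattice; here it is stabilized by the alternating sign of the fractional coupling. The contour can be any sufficiently enlarged rectilinear polygon in general position, or a union of such polygons with independently prescribed charges. A single coupling threshold serves all shapes, sizes and charges. The proof combines an exact sum rule for the coupling coefficients with an estimate of the effective energy that is uniform in the number of excited sites. We also prove that the four-site vortex of the isotropic lattice is stable at weak coupling for LIs in $[1,2)$.

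\medskip
\noindent\textbf{KEYWORDS}\ \ 2D fractional discrete NLS equations, quasi-Riesz derivative, vortex solitons, anti-continuum limit, spectral stability

\section{Introduction}

Fractional diffraction entered wave physics through Laskin's Schr\"odinger equation \cite{Laskin}. It was later proposed for optical cavities \cite{Longhi}, and its temporal version was realized experimentally \cite{Liu}. In these settings the kinetic operator multiplies a plane wave by $|\mathbf k|^\alpha$, where $\alpha$ is the LI. Keeping this multiplier on the Brillouin zone gives the quasi-Riesz lattice derivative. It was introduced in 1D by Zhong, Malomed and Yan \cite{ZMY}, and in 2D by Zhong, Malomed, Song and Yan \cite{ZMSY}.

Discrete vortices have been studied mostly with nearest-neighbor coupling \cite{MK,KMCF,OJ}. Pelinovsky, Kevrekidis and Frantzeskakis \cite{PKF} analyzed square contours near the anti-continuum (AC) limit \cite{MA}. In the focusing case, a uniform phase step below $\pi/2$ is unstable, so that stable vortices of this kind wind rapidly. Kevrekidis \cite{K09,K13} showed that further couplings can change the stability of four- and eight-site vortices. Mej\'ia-Cort\'es and Molina \cite{MM} computed stable vortices with $S=1,2$ for a different fractional lattice, defined by a power of the discrete Laplacian, whose couplings all have one sign. Networks of currents and vortices near the AC limit go back to Cretegny and Aubry \cite{CA}. The relation between stability and extrema of an effective energy of the phases is developed in \cite{AMS,Kap,PKF}. In that perturbative approach the excited set is fixed before the coupling is sent to zero.

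For the quasi-Riesz lattices, the available information on vortices is the numerical study \cite{ZMSY}. It reports that all vortices of the isotropic model are unstable. For the anisotropic model with equal LIs it finds stable vortices with $S=1,3$ and none with $S=2$, and with unequal LIs it finds only $S=1$. It also observes that the range of couplings supporting vortices shrinks as $S$ grows.

The aim of this paper is to show that these restrictions are not properties of the models. Both lattices carry stable vortices of every charge, on contours of essentially arbitrary shape, throughout one fixed interval of couplings (Theorem~\ref{th1}). Two features of the quasi-Riesz derivative are responsible. First, sites at an even distance along a row or column are coupled with the sign that favors the \emph{in-phase} arrangement. Second, this coupling decays as the inverse square of the distance, so a phase twist spread logarithmically around a corner costs arbitrarily little energy. We find the vortices as extrema of the exact effective energy within a homotopy class. This idea is borrowed from the theory of permanent currents in superconductors \cite{RS}.

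Section 2 recalls the models and describes the signs of their couplings. Section 3 gives the effective energy and a stability criterion, both uniform in the excited set. The vortices are constructed in Section 4, and Section 5 concludes. Supporting derivations are in Appendices A--C.

\section{2D fractional DNLS equations and their coupling coefficients}

\subsection{The models}

Both self-focusing models of \cite{ZMSY} have the form
\begin{equation}\label{dnls}
i\frac{du_j}{dz}=C(Au)_j-|u_j|^2u_j,\qquad (Au)_j=\sum_{k\in\Z^2}A_{j-k}u_k,\qquad j\in\Z^2,\quad C>0 .
\end{equation}
Write $c_l[\varphi]=\pi^{-1}\int_0^\pi \varphi(x)\cos(lx)\,dx$. The \emph{isotropic} model has
\begin{equation}\label{iso}
A_{l,m}=D_{l,m}=\frac1{\pi^2}\int_0^\pi\!\!\int_0^\pi (x^2+y^2)^{\alpha/2}\cos(lx)\cos(my)\,dx\,dy,\qquad 1\le\alpha\le2 .
\end{equation}
The \emph{anisotropic} model, with any fixed ratio $\sigma>0$ of the two coupling constants, has
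\begin{equation}\label{aniso}
A_{l,m}=c_l[x^\alpha]\,\delta_{m,0}+\sigma\,c_m[x^\beta]\,\delta_{l,0},\qquad 1<\alpha,\beta\le2 .
\end{equation}
After the frequency is scaled out, solitons are $u=ve^{iz}$ with $v\in\ell^2(\Z^2)$ and
\begin{equation}\label{stat}
CAv+v-|v|^2v=0 .
\end{equation}
They are the critical points of the sum of the Hamiltonian and the power,
\[
W(u)=C\langle Au,u\rangle+\|u\|^2-\tfrac12\sum_j|u_j|^4 .
\]
We regard $\ell^2$ as a real Hilbert space and denote multiplication by $-i$ by $J$. Substituting $u=(v+w)e^{iz}$ and linearizing gives the Bogoliubov--de Gennes equation
\begin{equation}\label{bdg}
\frac{dw}{dz}=J\cL w,\qquad \cL w=(CA+1-|v|^2)w-2v\Rea(\bar vw),\qquad 2\cL=W''(v).
\end{equation}
The soliton is \emph{spectrally stable} if the spectrum of the complexified operator $J\cL$ is purely imaginary.

Throughout, $K$ is a positive constant that may change from line to line. It depends only on the kernel $A$, as do the constants in $O(\cdot)$ and the threshold $C_0>0$, which we decrease finitely many times. We write $t^\pm=\max(\pm t,0)$.

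\subsection{Signs and sizes of the couplings}

The kernels are real and even in each index. Only the following further properties are used in Theorem~\ref{th1}.

\begin{lemma}\label{lem1}
The kernels \eqref{iso} and \eqref{aniso} satisfy the following for some $\kappa>0$, and likewise with the two indices interchanged.
\begin{enumerate}
\item[\rm(A1)] $\sum_m|A_{l,m}|\le K(1+|l|)^{-2}$ for all $l$.
\item[\rm(A2)] $A_{2a,0}-2\sum_{b\ge1}A^-_{2a,2b}\ge\kappa a^{-2}$ for all $a\ge1$.
\item[\rm(A3)] $A_{1,0}<0$, and for odd $l$ one has $A_{l,0}\le0$ and $\sum_{b\in\Z}A_{l,2b}\le0$.
\end{enumerate}
For \eqref{iso} with $\alpha<2$, also $D_{1,1}<0$.
\end{lemma}

The proof is in Appendix A. Property (A2) says that the positive couplings along the two arms of a corner outweigh the negative couplings between the arms.

It is convenient to have a majorant of $A$ that is stable under convolution. The function $(1+|l|)^{-2}$ on $\Z$ dominates its own convolution square up to a constant. Hence, by (A1), the row and column sums of the convolution power $|A|^{*n}$ are at most $\delta^{-n}(1+|l|)^{-2}$ for some $\delta>0$. Put
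\[
B=\sum_{n\ge0}(n+1)^{-2}\delta^n|A|^{*n}.
\]
Since $\sum_{k=0}^n(k+1)^{-2}(n-k+1)^{-2}\le K(n+1)^{-2}$, we have
\begin{equation}\label{Bprop}
|A|\le KB,\qquad B*B\le KB,\qquad B_{0,0}\ge1,\qquad B\text{ satisfies (A1) in both directions.}
\end{equation}

\section{Effective energy of the phases and a stability criterion}

Let $\Gamma\subset\Z^2$ be any finite nonempty set of excited sites. No constant in this section depends on $\Gamma$. Put $b=B*\mathbf 1_\Gamma$, so that $b\le K$, $B*b\le Kb$, and $b\ge1$ on $\Gamma$.

Given phases $\theta=(\theta_j)_{j\in\Gamma}$, let $f_j=e^{i\theta_j}$. Consider fields with $u_j=r_jf_j$ on $\Gamma$ and $u_j=\psi_j$ off $\Gamma$, where $(r,\psi)$ lies in the convex set
\[
\mathcal D=\{(r,\psi):\ |r_j-1|\le\tfrac1{10},\ \ \psi\in\ell^2,\ \ |\psi_j|\le\tfrac1{10}\}.
\]

\begin{lemma}\label{lem2}
Let $C<C_0$. On $\mathcal D$, the Hessian of $W$ is $\le-I$ with respect to $r$ and $\ge I$ with respect to $\psi$. For each $\theta$, $W$ has a unique critical point $u(\theta)$ with respect to $(r,\psi)\in\mathcal D$. It is smooth in $\theta$, and
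\begin{equation}\label{size}
|r_j-1|\le KC,\qquad |\psi_j|\le KCb_j .
\end{equation}
If $\theta$ is a critical point of $F(\theta):=W(u(\theta))$, then $u(\theta)$ solves Eq.~\eqref{stat}.
\end{lemma}

The usual expansion of $F$ has a remainder of order $C^2|\Gamma|$, which is useless for large contours at fixed $C$. The next estimate replaces $|\Gamma|$ by a quantity that is small when the phase varies slowly. With sums over unordered pairs, define
\[
\cE(\theta)=\sum_{\{j,k\}\subset\Gamma}A_{j-k}|f_j-f_k|^2,\qquad
\cB(\theta)=\sum_{\{j,k\}\subset\Gamma}B_{j-k}|f_j-f_k|^2 .
\]

\begin{proposition}\label{prop1}
For $C<C_0$ and all $\theta$,
\begin{equation}\label{unif}
\big|F(0)-F(\theta)-C\cE(\theta)\big|\le KC^2\cB(\theta).
\end{equation}
\end{proposition}

Lemma~\ref{lem2} and Proposition~\ref{prop1} are proved in Appendix B.

Now let $v=u(\theta)$ solve Eq.~\eqref{stat}. Split $w=(x,y)$ into its parts on and off $\Gamma$, and write
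\[
\cL=\begin{pmatrix}X&R\\R^T&Y\end{pmatrix},\qquad Z=X-RY^{-1}R^T .
\]
By \eqref{size}, in operator norm,
\begin{equation}\label{blocks}
X=X_0+O(C),\qquad Y=I+O(C),\qquad R=O(C),\qquad X_0x=-2f\Rea(\bar fx).
\end{equation}
In particular $\langle Zx,x\rangle=\min_y\langle\cL(x,y),(x,y)\rangle$.

\begin{proposition}\label{prop2}
Let $C<C_0$. If $Z\le0$, then $v$ is spectrally stable. The condition $Z\le0$ holds whenever $\theta$ is a local maximum of $F$, degenerate or not.
\end{proposition}

This is a uniform version of the criterion in \cite{AMS,Kap,PKF}. Its proof, a Krein-signature argument, is in Appendix C.

\section{Vortex solitons and their stability}

\subsection{Slowly winding vortices of arbitrary shape and charge}

Let $\Pi_1,\dots,\Pi_n$ be disjoint simple closed oriented polygons with integer vertices and alternately horizontal and vertical sides. We call the system \emph{admissible} if no two of its sides lie on the same line. Every rectangle is admissible. Any system of disjoint simple rectilinear polygons becomes admissible after a dilation and small shifts of its sides.

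Let $M_\nu$ be the number of sides of $\Pi_\nu$, and let $p$ be the total length. For an integer $L\ge1$ set
\[
\gamma_\nu=2L\,\Pi_\nu,\qquad \Gamma=(2\Z)^2\cap\bigcup_\nu\gamma_\nu,\qquad |\Gamma|=pL .
\]
Each $\gamma_\nu$ is a closed path of nearest-neighbor bonds, with every second site excited. If $v$ does not vanish on $\gamma_\nu$, its winding number is $(2\pi)^{-1}\sum\arg(v_k/v_j)$. The sum runs over the oriented bonds $(j,k)$ of $\gamma_\nu$, with principal values of the argument.

\begin{theorem}\label{th1}
Consider the model \eqref{iso} or \eqref{aniso}. There are $C_0,\mu_0,K>0$, depending only on the model, with the following property. Let $0<C<C_0$. Take any admissible system, any $L$ and any integers $S_1,\dots,S_n$ such that
\begin{equation}\label{mu}
\mu:=\frac pL+\sum_\nu\frac{S_\nu^2}{M_\nu\log(1+L)}\le\mu_0 .
\end{equation}
Then Eq.~\eqref{stat} has a solution $v\in\ell^2$ such that:
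\begin{enumerate}
\item[\rm(i)] $|v_j|=1+O(C)$ on $\Gamma$, $|v_j|=O(C)$ off $\Gamma$, and $|v_j|\ge C/K$ at all sites of the contours;
\item[\rm(ii)] the phase changes by at most $K(\mu^{1/4}+C)<\pi/2$ across each bond of $\gamma_\nu$, and the winding number on $\gamma_\nu$ is $S_\nu$;
\item[\rm(iii)] $v$ is spectrally stable.
\end{enumerate}
\end{theorem}

For any admissible system and any charges, \eqref{mu} holds for all sufficiently large $L$.

\begin{proof}
\emph{Step 1: comparison of energies.} Divide the pairs of sites of $\Gamma$ into three types:
\begin{itemize}
\item[I.] the two sites lie on a common side;
\item[II.] they are interior points of two sides meeting at a corner;
\item[III.] all other pairs.
\end{itemize}
Put $\cE_0(\theta)=\sum_{\rm I}|f_j-f_k|^2/|j-k|^2$. We claim that
\begin{equation}\label{geo}
\cB\le K(\cE_0+p/L),\qquad \cE\ge4\kappa\,\cE_0-Kp/L .
\end{equation}

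A pair of type III lies on two disjoint sides. (If one of its sites is a corner, choose the side through that corner which is parallel to a side containing the other site.) Of two disjoint sides, one is at distance at least $2L$ from the line carrying the other. For parallel sides this is admissibility. For perpendicular sides it holds because the crossing point of their lines misses one of them, and all vertices lie in $(2L\Z)^2$.

The pair can therefore be ordered as $(j,k)$, with $k$ on a row or column whose coordinate is in $2L\Z$ and whose distance from $j$ is at least $2L$. For fixed $j$, \eqref{Bprop} bounds the sum of $B_{j-k}$ over all such $k$ by $KL^{-2}$. Since $|\Gamma|=pL$, type III contributes $O(p/L)$ to both $\cB$ and $\cE$.

At a given corner, let $f_0$ be the value of $f$ at the corner. Let $f_a$ and $f'_b$ be its values at the interior sites of the horizontal and vertical arms, at distances $2a$ and $2b$. Then
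\begin{equation}\label{corner}
|f_a-f'_b|^2\le2|f_a-f_0|^2+2|f'_b-f_0|^2 .
\end{equation}
Each pair consisting of a corner and an interior site of one of its sides occurs on the right for just one corner. Multiplying \eqref{corner} by $B_{2a,2b}$ and using \eqref{Bprop} bounds the type II part of $\cB$ by $K\cE_0$. The type I part obeys the same bound. This proves the first inequality in \eqref{geo}.

Next multiply \eqref{corner} by $A^-_{2a,2b}$. By (A2), after all negative type II terms of $\cE$ are absorbed, each type I pair at distance $2a$ keeps a coefficient of at least $\kappa a^{-2}$. This proves the second inequality.

Combining \eqref{geo}, $|\cE|\le K\cB$ and Proposition~\ref{prop1}, we obtain for $C<C_0$ and all $\theta$
\begin{equation}\label{two}
2\kappa\,\cE_0(\theta)-K\frac pL\ \le\ \frac{F(0)-F(\theta)}{C}\ \le\ K\Big(\cE_0(\theta)+\frac pL\Big).
\end{equation}

\emph{Step 2: a twist of small energy.} We use the standard logarithmic cutoff
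\[
h(a)=\min\Big\{1,\frac{\log(1+a)}{\log(1+L)}\Big\}.
\]
The function $d\mapsto d^{-1}\log(1+d/s)$ decreases, so $\sum_{d\ge1}d^{-2}\log^2(1+d/s)\le K/s$ by comparison with the integral. Hence
\begin{equation}\label{log}
\sum_{0\le a<b}\frac{(h(b)-h(a))^2}{(b-a)^2}\le\frac K{\log^2(1+L)}\sum_{a=0}^{L-1}\frac1{1+a}\le\frac K{\log(1+L)} .
\end{equation}
Number the excited sites on a side of $\gamma_\nu$ by $a=0,\dots,N$, where $N\ge L$. Define $\theta^\circ$ by letting the phase advance from the initial corner of that side by
\[
\frac{\pi S_\nu}{M_\nu}\,\big[h(a)+1-h(N-a)\big].
\]
The advance over a whole side is $2\pi S_\nu/M_\nu$, so the phase closes up around $\gamma_\nu$ with total advance $2\pi S_\nu$. By \eqref{log}, $\cE_0(\theta^\circ)\le K\mu$. Each single step of $\theta^\circ$ is at most $K\sqrt\mu$.

\emph{Step 3: maximization in the homotopy class.} Let $\Omega$ consist of the phase configurations for which the principal increments between consecutive excited sites lie in $[-\pi/2,\pi/2]$ and add up to $2\pi S_\nu$ on each $\gamma_\nu$. This set is compact, and it contains $\theta^\circ$ if $\mu_0$ is small. Let $\theta^*$ maximize $F$ on $\Omega$. From $F(\theta^*)\ge F(\theta^\circ)$ and \eqref{two} we get $\cE_0(\theta^*)\le K\mu$. In particular, at $\theta^*$,
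\begin{equation}\label{step}
|f_j-f_k|\le K\sqrt\mu\qquad\text{for consecutive excited sites } j,k .
\end{equation}
For small $\mu_0$ this places $\theta^*$ in the interior of $\Omega$, so it is a local maximum of $F$. By Lemma~\ref{lem2} and Proposition~\ref{prop2}, $v=u(\theta^*)$ is a spectrally stable solution. It satisfies the first two bounds in (i).

\emph{Step 4: the unexcited sites of the contour.} Let $j$ be such a site, say on a horizontal side, and let $j'$ be either of its neighbors on the contour. Eqs.~\eqref{stat} and \eqref{size} give
\[
v_j=-C\sum_{k\in\Gamma}A_{j-k}f_k+O(C^2).
\]
Take $\varrho=\mu^{-1/4}$, so that $1\le\varrho\le L$. An excited site $k$ within distance $\varrho$ of $j$ lies on the same side or on an adjacent one, and \eqref{step} gives $|f_k-f_{j'}|\le K\varrho\sqrt\mu$. By (A1), the couplings of $j$ to all more distant sites have total absolute value at most $K/\varrho$. Thus
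\begin{equation}\label{mid}
v_j=Cf_{j'}\big[\,\omega_j+O(\mu^{1/4}+C)\,\big],\qquad \omega_j=-\sum_{k\in\Gamma}A_{j-k}.
\end{equation}

We bound $\omega_j$ from below. The excited sites on the side of $j$ are at odd distances from $j$, so their couplings are nonpositive by (A3). They include both neighbors of $j$ and both corners. Consider an adjacent side whose corner is at distance $l$ from $j$. By (A1) and (A3), the couplings to its remaining sites add up to
\[
\sum_{b\ge1}A_{l,2b}+O(1/L)\le-\tfrac12A_{l,0}+O(1/L).
\]
They therefore cancel at most half of the coupling to that corner. All other sides contribute $O(1/L)$. Consequently $\omega_j\ge|A_{1,0}|-K\mu$.

For small $\mu_0$ and $C_0$, Eq.~\eqref{mid} now shows that $|v_j|\ge C/K$ and that $\arg(v_j/v_{j'})=O(\mu^{1/4}+C)$. The two small increments across $j$ add up to the principal increment between its excited neighbors. Hence the winding number on $\gamma_\nu$ is $S_\nu$, which completes (i) and (ii).
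\end{proof}

\begin{remark}[Coexisting charges]
On one square of side $2L\ge16/\mu_0$, all charges with $S^2\le2\mu_0\log(1+L)$ coexist as stable states, at the same coupling and frequency.
\end{remark}

\begin{remark}[Polynomial size]
The staircase polygon with vertices
\[
(0,0),\ (m,0),\ (m,1),\ (m-1,1),\ (m-1,2),\ \dots,\ (1,m),\ (0,m)
\]
is admissible, with $M=2m+2$ and $p=4m$. Taking $m=\lceil S^2/\mu_0\rceil$ and $L=\lceil8m/\mu_0\rceil$ gives a stable vortex of any charge $S\ne0$ with $O(S^4)$ excited sites.
\end{remark}

\begin{remark}[Role of the alternating sign]
To leading order in $C$, the stable states above minimize $\cE$ locally. Any local minimum of $\cE$ satisfies $\sum_{k\in\Gamma\setminus\{j\}}A_{j-k}\cos(\theta_j-\theta_k)\ge0$ at each $j\in\Gamma$. If all off-diagonal couplings are nonpositive, as in \cite{PKF,MM}, every site must thus be at least $\pi/2$ out of phase with the weighted mean field of the others. The nearly in-phase states of Theorem~\ref{th1} depend on the positive couplings in (A2).
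\end{remark}

\subsection{The four-site vortex in the isotropic model}

The isotropic model also has a stable vortex of the smallest size. Let $\Gamma$ consist of the sites $(0,0)$, $(1,0)$, $(1,1)$, $(0,1)$, labeled $0,1,2,3$, and take $\theta_j=j\pi/2$.

\begin{theorem}\label{th2}
For the model \eqref{iso} with $1\le\alpha<2$ and all sufficiently small $C>0$, the field $v=u(\theta)$ is a spectrally stable vortex soliton with $S=1$.
\end{theorem}

The role of the sign of the diagonal coupling was identified by Kevrekidis \cite{K13} at leading order. That order leaves one nontrivial mode undecided, and we treat it by an exact identity.

\begin{proof}
Let $\rho$ be the quarter turn about $(\frac12,\frac12)$. The map $u\mapsto-i\,u\circ\rho$ preserves $W$ and the chosen phases. By uniqueness, $v\circ\rho=iv$, and the four components of $\nabla F(\theta)$ are equal. They sum to zero by gauge invariance. Thus $v$ solves Eq.~\eqref{stat}, and $v_j=r\,i^j$ on $\Gamma$.

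The half turn $\rho^2$ commutes with $\cL$. It therefore suffices to check $Z\le0$ separately for odd vectors, $x_{j+2}=-x_j$, and for even vectors, $x_{j+2}=x_j$.

Every odd $x$ is the restriction to $\Gamma$ of some $w=\xi v+\eta\bar v$ with complex $\xi,\eta$. The real operator $CA+1-|v|^2$ annihilates both $v$ and $\bar v$. By \eqref{bdg},
\[
\langle Zx,x\rangle\le\langle\cL w,w\rangle=-2\sum_j\big(\Rea\bar v_jw_j\big)^2\le0 .
\]

For even $x$ write $x_0=s_0+it_0$ and $x_1=i(s_1+it_1)$. Eq.~\eqref{stat} at site $0$ gives $1-r^2=-C(D_{0,0}-D_{1,1})+O(C^2)$. Hence
\[
\langle Zx,x\rangle\le\langle Xx,x\rangle=\big(4CD_{1,1}+O(C^2)\big)(|s|^2+|t|^2)+8CD_{1,0}(t_0s_1-s_0t_1)-4r^2|s|^2 .
\]
The mixed term is at most $|s|^2+KC^2|t|^2$. Since $D_{1,1}<0$, the right-hand side is nonpositive for small $C$. Proposition~\ref{prop2} completes the proof.
\end{proof}

\section{Conclusions and discussions}

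Both 2D quasi-Riesz lattices support spectrally stable vortex solitons of every winding number, for all LIs in $(1,2]$. This includes the three cases in which \cite{ZMSY} found none: the isotropic model, the charge $S=2$, and higher charges with unequal LIs. The vortices wind slowly, can follow any admissible system of contours after enlargement, and persist on an interval of couplings that does not shrink with the charge or the size.

The results have three limitations. First, stability is meant in the spectral sense. Multi-site states have internal modes of negative energy, which can produce a slow nonlinear instability \cite{KPS}, and we make no claim about nonlinear stability. Second, the coupling thresholds are not evaluated numerically. Theorem~\ref{th2} therefore does not decide the particular run at $\alpha=1$, $C=0.1$ in \cite{ZMSY}, although it rules out instability of the four-site vortex at all couplings. Third, Theorem~\ref{th1} covers the endpoint $\alpha=1$ only in the isotropic model. In the anisotropic model $c_{2a}[x]=0$ for $a\ge1$, so (A2) fails when either LI equals $1$.

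It would be of interest to determine the largest slowly winding charge that a given contour can hold, since we do not claim that \eqref{mu} is sharp. Another open problem is the construction of stable knotted current loops in the 3D models proposed in \cite{ZMSY}.

\appendix
\numberwithin{equation}{section}

\section{Proof of Lemma \ref{lem1}}

For $l\ne0$, two integrations by parts give
\begin{equation}\label{ibp}
\pi l^2c_l[\varphi]=\big((-1)^l-1\big)\varphi'(0)+\int_0^\pi\varphi''(x)\big((-1)^l-\cos lx\big)\,dx .
\end{equation}
Hence, for convex $\varphi$ with $\varphi'(0)\ge0$ and $\varphi'(\pi)>0$,
\begin{equation}\label{conv}
(-1)^lc_l[\varphi]\ge0,\qquad c_1[\varphi]<0,\qquad |c_l[\varphi]|\le\frac{2\varphi'(\pi)}{\pi l^2},\qquad c_{2a}[\varphi]\ge\frac{\inf\varphi''}{4a^2}.
\end{equation}
Applied to $x^\alpha$ and $x^\beta$, this proves the lemma for \eqref{aniso}. It also covers \eqref{iso} with $\alpha=2$. From now on we consider \eqref{iso} with $1\le\alpha<2$.

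\medskip\noindent\emph{Gaussian representation.} We use the identity
\[
s^{\alpha/2}=\chi\int_0^\infty(1-e^{-ts})\,t^{-1-\alpha/2}dt,\qquad \chi=\frac{\alpha}{2\Gamma(1-\alpha/2)}\le\pi^{-1/2}<0.57,
\]
where $\Gamma(\cdot)$ is Euler's function. It gives, for $(l,m)\ne(0,0)$,
\begin{equation}\label{sub}
D_{l,m}=-\chi\int_0^\infty g_l(t)g_m(t)\,t^{-1-\alpha/2}dt,\qquad g_l(t)=c_l[e^{-tx^2}].
\end{equation}
In particular $D_{1,1}<0$. Put $G_l(t)=(4\pi t)^{-1/2}e^{-l^2/4t}$ and $\tau(t)=te^{-\pi^2t}$. We claim that for $l\ne0$ and $a\ge1$
\begin{equation}\label{gb}
|g_l|\le G_l+4\tau/l^2,\qquad -\tau/a^2\le g_{2a}\le G_{2a}.
\end{equation}
If $t\le1/(2\pi^2)$, the Gaussian $e^{-tx^2}$ is concave on $[0,\pi]$. Then \eqref{conv}, applied to its negative, gives $|g_l|\le4\tau/l^2$ and $g_{2a}\le0$. If $t\ge1/(2\pi^2)$, the Gaussian is convex on $[\pi,\infty)$, and
\[
G_l-g_l=\frac1\pi\int_\pi^\infty e^{-tx^2}\cos lx\,dx=\frac1{\pi l^2}\int_\pi^\infty(e^{-tx^2})''\big((-1)^l-\cos lx\big)\,dx .
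\]
This quantity has modulus at most $4\tau/l^2$ and is nonnegative for even $l$. So \eqref{gb} holds in both cases.

By \eqref{gb} and $|g_0|\le1$, we have $\sum_m|g_m(t)|\le K$ uniformly in $t$. Therefore, for $l\ne0$,
\[
\sum_m|D_{l,m}|\le K\int_0^\infty\big(G_l+\tau/l^2\big)t^{-1-\alpha/2}dt\le K\big(|l|^{-1-\alpha}+l^{-2}\big).
\]
The case $l=0$ follows from $D_{0,m}=D_{m,0}$. This proves (A1).

\medskip\noindent\emph{The sum rule.} Let $\varphi_y(x)=(x^2+y^2)^{\alpha/2}$, which is convex and increasing in $x\ge0$. By \eqref{iso} and (A1), $\sum_mD_{l,m}\cos my=c_l[\varphi_y]$ for $0\le y\le\pi$. Averaging over $y$, and evaluating at $y=0$ and $y=\pi$, we find
\begin{equation}\label{rule}
D_{l,0}=\frac1\pi\int_0^\pi c_l[\varphi_y]\,dy,\qquad \sum_{b\in\Z}D_{l,2b}=\tfrac12\big(c_l[\varphi_0]+c_l[\varphi_\pi]\big).
\end{equation}
Together with \eqref{conv}, this proves (A3). Moreover, on $[0,\pi]$,
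\[
\varphi_\pi''=\alpha(x^2+\pi^2)^{\alpha/2-2}\big(\pi^2+(\alpha-1)x^2\big)\ge\pi^2(2\pi^2)^{-3/2}>0.112 .
\]
Hence \eqref{rule} and \eqref{conv} give
\begin{equation}\label{low}
\sum_{b\in\Z}D_{2a,2b}\ge0.014\,a^{-2}.
\end{equation}

\medskip\noindent\emph{The positive off-axis couplings.} For $a,b\ge1$, \eqref{sub} and \eqref{gb} imply
\[
D^+_{2a,2b}\le\chi\int_0^\infty\big(g^+_{2a}g^-_{2b}+g^-_{2a}g^+_{2b}\big)t^{-1-\alpha/2}dt\le\chi\Big(\frac{I_a}{b^2}+\frac{I_b}{a^2}\Big),
\]
where $I_a=\int_0^\infty G_{2a}\,e^{-\pi^2t}\,t^{-\alpha/2}dt$. We use $t^{-\alpha/2}\le1+t^{-1}$ and the classical integrals
\[
\int_0^\infty t^{-1/2}e^{-\pi^2t-a^2/t}dt=\frac{e^{-2\pi a}}{\sqrt\pi},\qquad
\int_0^\infty t^{-3/2}e^{-\pi^2t-a^2/t}dt=\frac{\sqrt\pi}{a}\,e^{-2\pi a}.
\]
They yield $I_a\le\frac23e^{-2\pi a}$. As $e^{-2\pi}<0.00187$, both $a^2I_a$ and $\sum_{b\ge1}I_b$ are less than $0.00125$. Thus
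\[
\sum_{b\ge1}D^+_{2a,2b}\le0.57\,(1+\pi^2/6)\,0.00125\,a^{-2}<0.002\,a^{-2}.
\]
Finally, by \eqref{low},
\[
D_{2a,0}-2\sum_{b\ge1}D^-_{2a,2b}=\sum_{b\in\Z}D_{2a,2b}-2\sum_{b\ge1}D^+_{2a,2b}\ge0.01\,a^{-2},
\]
which is (A2). \qed

\section{Proofs of Lemma \ref{lem2} and Proposition \ref{prop1}}

\emph{Proof of Lemma \ref{lem2}.} At $C=0$, the Hessian of $W$ in $r$ is diagonal with entries $2-6r_j^2\le-2.86$, and its Hessian in $\psi$ is at least $2-6\sup|\psi_j|^2\ge1.94$. The coupling changes both by $O(C)$. This gives the first assertion.

With $r=1+s$, the equations for a critical point in $(r,\psi)$ read
\begin{equation}\label{fix}
s_j=\tfrac12\big[C\Rea\big(\bar f_j(Au)_j\big)-3s_j^2-s_j^3\big],\qquad \psi_j=-C(Au)_j+|\psi_j|^2\psi_j .
\end{equation}
The operator $A$ is bounded on $\ell^2$ and on $\ell^\infty$. For small $C$, the right-hand side of \eqref{fix} thus maps $\mathcal D$ into itself and is a contraction in the $\ell^2$ norm. The fixed point satisfies $|s_j|,|\psi_j|\le KC$, so it is interior, and it is smooth in $\theta$ by the implicit function theorem.

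Extend $\psi$ by zero to $\Gamma$. The second equation in \eqref{fix} gives $|\psi|\le2C|A|*(\mathbf 1_\Gamma+|\psi|)$. Iterating, we obtain for $4C\le\delta$
\[
|\psi|\le\sum_{n\ge1}(2C)^n|A|^{*n}*\mathbf 1_\Gamma\le KCb .
\]
Finally, $\nabla F=\partial_\theta W$ at $u(\theta)$. At a critical point of $F$, all derivatives of $W$ therefore vanish. \qed

\medskip\noindent\emph{Proof of Proposition \ref{prop1}.} By uniqueness, $V=u(0)$ is real, so \eqref{fix} shows that it solves Eq.~\eqref{stat}. We compare $u(\theta)$ with $U=\Phi V$, where $\Phi$ is a unimodular extension of $f$ to $\Z^2$. Put
\[
q_j=\sum_{k\in\Gamma}B_{j-k}|f_k-\Phi_j|^2 .
\]
On $\Gamma$ take $\Phi_j=f_j$. Off $\Gamma$ choose $\Phi_j$ among the values $f_l$, $l\in\Gamma$, so as to minimize $q_j$. Averaging over these choices with weights $B_{j-l}$ gives
\[
b_jq_j\le\sum_{k,l\in\Gamma}B_{j-k}B_{j-l}|f_k-f_l|^2\qquad(j\notin\Gamma).
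\]
Since $B*B\le KB$, $b\le K$ and $\sum_{j\in\Gamma}q_j=2\cB$, it follows that $\sum_jb_jq_j\le K\cB$.

Now let $T=\sum_{j,k\in\Z^2}B_{j-k}b_jb_k|\Phi_j-\Phi_k|^2$. The triangle inequality gives
\[
b_j|\Phi_j-\Phi_k|^2\le2q_j+2\sum_{l\in\Gamma}B_{j-l}|f_l-\Phi_k|^2 .
\]
Consequently
\begin{equation}\label{T}
T\le2\sum_j(B*b)_jq_j+2\sum_kb_k\sum_{l\in\Gamma}(B*B)_{k-l}|f_l-\Phi_k|^2\le K\sum_jb_jq_j\le K\cB .
\end{equation}

Since $|U|=|V|$, we have the exact identity
\[
W(U)-W(V)=-\frac C2\sum_{j,k}A_{j-k}V_jV_k|\Phi_j-\Phi_k|^2 .
\]
By \eqref{size}, $|V_jV_k-\mathbf 1_\Gamma(j)\mathbf 1_\Gamma(k)|\le KCb_jb_k$ for all $j,k$. Therefore
\begin{equation}\label{first}
|W(U)-F(0)+C\cE(\theta)|\le KC^2T .
\end{equation}

The residual of $U$ in Eq.~\eqref{stat} is $e_j=C\sum_kA_{j-k}V_k(\Phi_k-\Phi_j)$. The Cauchy--Schwarz inequality, together with $|V|\le Kb$ and $B*b\le Kb$, gives $\|e\|^2\le KC^2T$.

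Write $(r^\circ,\psi^\circ)\in\mathcal D$ for the coordinates of $U$, and $(r^*,\psi^*)$ for those of $u(\theta)$. By the strong concavity and convexity in Lemma~\ref{lem2},
\[
W(U)-\tfrac12\|\nabla_\psi W(U)\|^2\le W(r^\circ,\psi^*)\le F(\theta)\le W(r^*,\psi^\circ)\le W(U)+\tfrac12\|\nabla_rW(U)\|^2 .
\]
Both gradients have norm at most $2\|e\|$. Hence $|F(\theta)-W(U)|\le KC^2T$. Combining this with \eqref{first} and \eqref{T} proves \eqref{unif}. \qed

\section{Proof of Proposition \ref{prop2}}

\emph{Local maxima.} Let $\theta$ be a local maximum of $F$, and let $x$ be any perturbation on $\Gamma$. Write $v|_\Gamma+tx=r(t)e^{i\theta(t)}$ with $\theta(0)=\theta$. Complete this field off $\Gamma$ by the values of $u(\theta(t))$, obtaining a smooth curve $\tilde u(t)$ through $v$. Concavity in $r$ gives
\[
W(\tilde u(t))\le F(\theta(t))\le W(v)
\]
for small $t$. Since $W'(v)=0$, the velocity $(x,y)$ of the curve at $t=0$ satisfies $\langle\cL(x,y),(x,y)\rangle\le0$. Thus $Z\le0$.

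\medskip\noindent\emph{Stability.} Assume $Z\le0$, and pass to the complexified space. The operator $J\cL$ is a compact perturbation of the bounded skew-adjoint operator $J(CA+1)$. By the analytic Fredholm theorem, any spectral point $\lambda$ with $\Rea\lambda\ne0$ is an eigenvalue. Let $w=(x,y)\ne0$ be an eigenvector, so that
\begin{equation}\label{eig}
Xx+Ry=-\lambda Jx,\qquad R^Tx+Yy=-\lambda Jy .
\end{equation}
In the identity $\langle\cL w,w\rangle=-\lambda\langle Jw,w\rangle$, the left side is real and $\langle Jw,w\rangle$ is purely imaginary. Since $\Rea\lambda\ne0$, we conclude that
\begin{equation}\label{zero}
\langle\cL w,w\rangle=0 .
\end{equation}

\emph{Case $|\lambda|\ge\frac12$.} We have $(JX_0)^2=0$ and $\|JX_0\|=2$, so $\|(JX_0-\lambda)^{-1}\|\le10$. The first equation in \eqref{eig} and \eqref{blocks} then give $\|x\|\le KC\|y\|$. Hence $\langle\cL w,w\rangle\ge(1-KC)\|y\|^2>0$, contradicting \eqref{zero}.

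\emph{Case $|\lambda|<\frac12$.} Now $\|(J-\lambda)^{-1}\|\le2$, and the second equation in \eqref{eig} gives $\|y\|\le KC\|x\|$. In particular $x\ne0$. Put $y'=y+Y^{-1}R^Tx$. Then \eqref{eig} and \eqref{zero} become
\[
Zx+Ry'=-\lambda Jx,\qquad Yy'=-\lambda Jy,\qquad \langle-Zx,x\rangle=\langle Yy',y'\rangle .
\]
For small $C$ we have $0\le-Z\le3I$ and $\frac12I\le Y\le2I$. It follows that
\[
\|Zx\|^2\le3\langle-Zx,x\rangle\le6\|y'\|^2,\qquad \|y'\|\le2|\lambda|\,\|y\| .
\]
Therefore
\[
|\lambda|\,\|x\|\le4\|y'\|\le8|\lambda|\,\|y\|\le KC|\lambda|\,\|x\| ,
\]
which is impossible for $C<1/K$. So there is no spectrum off the imaginary axis. \qed

\end{document}
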